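\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\perm}{\mathrm{Perm}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\topn}{\mathrm{top}}
\newcommand{\rt}{\mathit{root}}
\newcommand{\Ot}{\widetilde{O}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title[Treewidth bounds for permanents and mixed discriminants]
{A short proof of the treewidth bounds for permanents and mixed discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Permanent, Mixed discriminant, Hyperdeterminant, Treewidth}

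\begin{document}

\begin{abstract}
Cifuentes and Parrilo showed that, given a tree decomposition of width $\omega$
of a sparse matrix or tensor, its permanent can be computed in $\Ot(n\,2^\omega)$
operations, and its mixed discriminant or hyperdeterminant in
$\Ot(n^2+n\,3^\omega)$. We give a short, self-contained proof of both bounds,
over any commutative ring. All cases follow from one recursion, which eliminates
square-zero variables from a product of binomials. The proof does not use fast
subset convolution, and it removes the term $n^2$.
\end{abstract}

\maketitle

\section{Introduction}

Dropping the signs from the determinant of an $n\times n$ matrix $M$ gives its
\emph{permanent},
\[
  \perm(M)=\sum_{\pi\in S_n}\prod_{i=1}^n M_{i,\pi(i)}.
\]
This function is $\#$P-hard to evaluate~\cite{Valiant}, and so are its relatives
on arrays with more indices, such as the \emph{mixed discriminant} and Cayley's
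first \emph{hyperdeterminant}. Cifuentes and Parrilo~\cite{CP} proved that all of
them become tractable when the graph of nonzero entries has a tree decomposition
of small width~$\omega$. Their main result is a bound of $\Ot(n\,2^\omega)$
operations for permanents, and of $\Ot(n^2+n\,3^\omega)$ for the functions with
signs, in any fixed dimension. Throughout, $\Ot$ hides factors polynomial
in~$\omega$.

The purpose of this paper is to give a simpler proof of that result. We attach a
variable of square zero to each index of the array, and a binomial to each
nonzero entry. The function we want is the top coefficient of the product of
these binomials. We extract it one variable at a time, from the leaves of the
tree to the root. The algorithm only multiplies and differentiates, and each step
involves the variables of a single bag.

The two bounds come from two ways of storing the intermediate polynomials. For
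permanents we store values. A product is then taken entry by entry and a
derivative is a difference quotient, which gives $\Ot(n\,2^\omega)$
(Theorem~\ref{thm:perm}). In general we store coefficients and multiply term by
term, which gives $\Ot(n\,3^\omega)$ (Theorem~\ref{thm:signed}). The second bound
is slightly stronger than the one in~\cite{CP}. That paper also has results on
mixed volumes, which we do not revisit.

Section~\ref{s:prelim} fixes the notation for arrays and tree decompositions.
Section~\ref{s:elim} presents the algorithm and proves that it is correct.
Section~\ref{s:complexity} derives the two bounds.

\subsection*{Related work}

\subsubsection*{Permanents and treewidth}
Polynomial time algorithms for bounded treewidth go back
to~\cite{CMR,FKL}. Van Rooij, Bodlaender and Rossmanith~\cite{RBR} obtained the
factor $2^\omega$ for counting perfect matchings. They use a nice tree
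decomposition, a recurrence for each type of node, and a transform and its
inverse at the join nodes. Oh et al.~\cite{OLFJ} give bounds of the same kind for
permanents and loop hafnians. Recently Anwar~\cite{Anwar} treated the larger class
of matrices of bounded rank-width, using differential operators on a tree; the
running times there do not imply the ones considered here.

The proof in~\cite{CP} computes all subpermanents of each bag, splits matchings
among subtrees, and uses inclusion-exclusion to correct for entries that lie in
several bags. It then calls the fast subset convolution of Bj\"orklund et
al.~\cite{BHKK}. We need none of these steps, and we work with the tree
decomposition as it is given.

Our tables of values are nevertheless a variant of the ranked M\"obius transform
of~\cite{BHKK}, and taking differences is the idea behind Ryser's
formula~\cite{Ryser}. Keeping a whole dynamic program in transformed form is due
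to Lokshtanov and Nederlof~\cite{LN} and, on tree decompositions, to F\"urer and
Yu~\cite{FY}, whose aim was to save space. In the form of
Lemma~\ref{lem:tables}, no transform has to be computed or inverted, and all
degrees stay at most~$\omega$.

\subsubsection*{Square-zero variables}
The derivative we use is Berezin's~\cite{Berezin}, and product formulas like
Lemma~\ref{lem:product} are classical; for hyperdeterminants see Luque and
Thibon~\cite{LT}. Creutz~\cite{Creutz} evaluated Grassmann integrals by removing
each variable after its last use. Closest to our method is the work of Butera and
Pernici~\cite{BP}, who apply this idea to products of binomials in commuting
variables, in order to count matchings and to compute permanents of band
matrices. They eliminate along a linear order, and suggest that good orders are
related to tree decompositions. Elimination along a tree is the standard scheme
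for graphical models~\cite{Dechter}.

\subsubsection*{Mixed discriminants and signs}
In~\cite{CP} the signs are those of partitions of all the indices in a subtree,
and computing them is what costs~$n^2$. That signs can be made local is known
from fermionic tensor networks~\cite{COBV} and from the determinant method of
Bodlaender et al.~\cite{BCKN}. W{\l}odarczyk~\cite{Wlodarczyk} showed that, over
the integers, the signed product in Theorem~\ref{thm:signed} can be computed with
a base smaller than~$3$ by means of Clifford algebras. We do not use this.

Our contribution is to combine these ideas into one short argument that covers
every case of the theorem of Cifuentes and Parrilo. The proofs below do not
depend on any of the cited results.

\section{Arrays and tree decompositions}\label{s:prelim}

We first describe the functions to be computed and the structure assumed of the
input.

\subsection{Sparse arrays}

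Fix an integer $d\geq 1$ and a commutative ring $R$. Let $M$ be an array over $R$
with $d+1$ coordinates, indexed by disjoint ordered sets $A,X^1,\ldots,X^d$ of
size~$n$. We call these sets the \emph{classes}, and write $V$ for their union.
We want to compute
\begin{equation}\label{eq:F}
  F(M):=\sum_{\pi_1,\ldots,\pi_d}\epsilon_1(\pi_1)\cdots\epsilon_d(\pi_d)
  \prod_{a\in A}M_{a,\pi_1(a),\ldots,\pi_d(a)},
\end{equation}
where $\pi_l$ runs over the bijections $A\to X^l$, and each $\epsilon_l$ is either
the constant~$1$ or the sign function. If every $\epsilon_l$ is~$1$, then $F$ is
the $(d+1)$-dimensional permanent. If every $\epsilon_l$ is $\sgn$, then $F$ is the
determinant for $d=1$, the mixed discriminant for $d=2$, and the hyperdeterminant
for odd~$d$.

Let $E$ be the set of positions $e$ with $M_e\neq 0$. We regard a position as a
subset of $V$ with one element in each class. The \emph{graph} $G$ of $M$ has
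vertex set $V$, and two vertices are adjacent if some $e\in E$ contains both. For
$d=1$ this is the bipartite graph of rows and columns.

\subsection{Tree decompositions}

\begin{defn}
A \emph{tree decomposition} of $G$ is a rooted tree $T$ with a \emph{bag}
$B_t\subseteq V$ at each node $t$, such that:
\begin{enumerate}[ i.]
  \item any two adjacent vertices lie in a common bag;
  \item the nodes whose bags contain a given vertex form a nonempty subtree.
\end{enumerate}
Its \emph{width} $\omega$ is the largest size of a bag.
\end{defn}

This is the convention used in~\cite{CP} for the graph $G$. The usual width is
smaller by one, which changes our bounds only by a constant factor. As
in~\cite{CP}, the decomposition is part of the input and has $O(n)$ nodes. (If we
merge each bag into its parent's bag whenever it is contained in it, at most
$|V|+1$ nodes remain.) The array is given by its nonzero entries. We count
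additions, subtractions and multiplications in $R$, together with operations on
indices.

Let $T_t$ consist of $t$ and its descendants. For $v\in V$, let $\topn(v)$ be the
node nearest to the root whose bag contains $v$, and put
\[
  U_t:=\{v\in V:\ \topn(v)=t\}.
\]
The sets $U_t$ partition $V$. The set $B_t\setminus U_t$ is empty if $t$ is the
root, and otherwise it lies in the bag of the parent of~$t$. We also need the
following standard fact.

\begin{lem}\label{lem:assign}
Let $e\in E$, and let $t$ be a deepest node among the $\topn(v)$, $v\in e$. Then
$e\subseteq B_t$.
\end{lem}
\begin{proof}
Let $t=\topn(v)$ with $v\in e$, and let $u\in e$. Some bag $B_r$ contains $u$
and~$v$, so both $t$ and $\topn(u)$ are on the path from $r$ to the root. As $t$
is at least as deep as $\topn(u)$, it lies between $r$ and $\topn(u)$. Hence
$u\in B_t$.
\end{proof}

We assign each $e\in E$ to this node, and let $E_t$ be the set of positions
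assigned to~$t$. Since $|E_t|\leq\omega^{d+1}$, we have $|E|=\Ot(n)$. One
traversal of $T$ and one pass over $E$ find all the sets $U_t$ and $E_t$ in
$\Ot(n)$ operations.

\section{Variable elimination}\label{s:elim}

This section gives a single algorithm for all the functions~\eqref{eq:F}. The
method is already visible on a $2\times2$ matrix.

\begin{exmp}\label{ex:two}
Take variables $a_1,a_2,x_1,x_2$ of square zero, and consider the product
$\prod_{i,j}(1+M_{ij}a_ix_j)$. The variable $a_i$ occurs only in the two factors
of row~$i$. Their product is $1+a_iL_i$, where $L_i=M_{i1}x_1+M_{i2}x_2$. Keeping
only the coefficients $L_i$ and multiplying them, we get
\[
  L_2L_1=M_{21}M_{12}\,x_1x_2+M_{22}M_{11}\,x_2x_1.
\]
This is $\perm(M)\,x_1x_2$ if the variables commute, and $-\Det(M)\,x_1x_2$ if they
anticommute. The minus sign does not depend on $M$. It is the sign in
$a_1x_1a_2x_2=-a_1a_2x_1x_2$, and it can be corrected at the end.
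\end{exmp}

\subsection{Product formula}

Call the class $X^l$ \emph{signed} if $\epsilon_l=\sgn$. Declare $A$ signed or
unsigned so that \emph{the total number of signed classes is even}. A vertex is
signed if its class is. Let $\Lambda$ be the $R$-algebra with generators $z_v$,
$v\in V$, and relations
\[
  z_v^2=0,\qquad
  z_uz_v=\begin{cases}
    -z_vz_u&\text{if $u$ and $v$ are both signed,}\\
    \phantom{-}z_vz_u&\text{otherwise.}
  \end{cases}
\]
This is the exterior algebra on the signed variables over the commutative ring
$R[z_v: v\text{ unsigned}]/(z_v^2)$. Reordering a product of distinct variables
multiplies it by the sign of the permutation induced on its signed variables.

Order $V$ class by class, and for $Y\subseteq V$ let $z_Y$ be the product of the
$z_v$, $v\in Y$, in increasing order. These monomials form a basis of~$\Lambda$.
Let $\Lambda(B)$ be the subalgebra spanned by the $z_Y$ with $Y\subseteq B$. For
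every position $e$ the monomial $z_e$ has an even number of signed variables, so
it is \emph{central}: it commutes with all of~$\Lambda$.

Each $g\in\Lambda$ can be written uniquely as $g_0+z_vg_1$, where $z_v$ does not
occur in $g_0,g_1$. We define the \emph{derivative} $\partial_vg:=g_1$. If $f$ is
central, then $fgh=fg_0h+z_vfg_1h$. Therefore
\begin{equation}\label{eq:rule}
  \partial_v(fgh)=f\,(\partial_vg)\,h
  \qquad\text{if $f$ is central and $z_v$ does not occur in $f,h$.}
\end{equation}
For a list $W=(w_1,\ldots,w_m)$ put
$\partial_W:=\partial_{w_m}\cdots\partial_{w_1}$, so that $w_1$ is eliminated
first. Finally, let $\Omega:=z_{e_1}\cdots z_{e_n}$, where the position $e_i$
consists of the $i$-th element of each class.

\begin{lem}\label{lem:product}
Let $W$ be any ordering of $V$. Then $\sigma:=\partial_W\Omega$ is $\pm1$, it can
be found in $O(n)$ operations, and
\[
  F(M)=\sigma\;\partial_W\prod_{e\in E}(1+M_ez_e).
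\]
\end{lem}
\begin{proof}
We have $\partial_W(z_{w_1}\cdots z_{w_m})=1$, and $\Omega$ is a reordering of this
monomial. So $\sigma$ is the sign of an explicit permutation of the signed
vertices, which we find by counting its cycles.

Now expand the product. A term vanishes if it repeats a variable, and
$\partial_W$ kills it if it misses one. The other terms come from positions that
partition $V$. These are the positions $\{a,\pi_1(a),\ldots,\pi_d(a)\}$, $a\in A$,
for some bijections $\pi_l:A\to X^l$. Written in increasing order of $a$, their
monomial arises from $\Omega$ by permuting the variables of each $X^l$ among their
own places, according to~$\pi_l$. It thus equals
$\epsilon_1(\pi_1)\cdots\epsilon_d(\pi_d)\,\Omega$. Hence these terms add up to
$F(M)\,\Omega$, and $\partial_W$ maps this to $\sigma F(M)$.
\end{proof}

\subsection{Decomposition algorithm}

Algorithm~\ref{alg:main} evaluates the formula of Lemma~\ref{lem:product}. It
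eliminates each variable $z_v$ at the node $\topn(v)$.

\begin{algorithm}[ht]
  \caption{Variable elimination on a tree decomposition}
  \label{alg:main}
  \begin{algorithmic}[1]
    \Require{Array $M$ and a tree decomposition of its graph}
    \Ensure{$F(M)$}
    \State find the sets $U_t$ and $E_t$, and let $W$ be the empty list
    \For{$t\in T$, in depth-first postorder}
      \State $P_t:=1$
      \State \textbf{for} each child $c$ of $t$, in the order visited
             \textbf{do} $P_t:=P_c\,P_t$
      \State \textbf{for} $e\in E_t$ \textbf{do} $P_t:=(1+M_ez_e)\,P_t$
      \State \textbf{for} $v\in U_t$, in increasing order \textbf{do}
             $P_t:=\partial_vP_t$ and append $v$ to $W$
    \EndFor
    \State \Return $(\partial_W\Omega)\,P_{\rt}$
  \end{algorithmic}
\end{algorithm}

Thus, at a node $t$ with children $c_1,\ldots,c_k$, where $k=0$ for a leaf, it
computes
\begin{equation}\label{eq:rec}
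  P_t=\partial_{U_t}\bigl(Q_t\,P_{c_k}\cdots P_{c_1}\bigr),
  \qquad\text{where}\quad Q_t:=\prod_{e\in E_t}(1+M_ez_e).
\end{equation}

\subsection{Recursion formula}

Let $\Phi_t:=\prod_{r\in T_t}Q_r$, which is central. Let
$W_t:=(W_{c_1},\ldots,W_{c_k},U_t)$ be the list of the vertices eliminated
within~$T_t$.

\begin{lem}\label{lem:rec}
For every node $t$, all the factors in~\eqref{eq:rec} lie in $\Lambda(B_t)$, and
\[
  P_t=\partial_{W_t}\Phi_t\ \in\ \Lambda(B_t\setminus U_t).
\]
\end{lem}
\begin{proof}
We use induction from the leaves. We have $Q_t\in\Lambda(B_t)$ by
Lemma~\ref{lem:assign}, and $P_c\in\Lambda(B_c\setminus U_c)\subseteq\Lambda(B_t)$
for each child~$c$. So $P_t\in\Lambda(B_t\setminus U_t)$.

A vertex $v$ of $W_{c_j}$ lies in no bag outside $T_{c_j}$. Hence $z_v$ occurs in
no $\Phi_{c_i}$ with $i\neq j$, and in no element of $\Lambda(B_t)$. By
rule~\eqref{eq:rule} and the induction hypothesis,
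\[
  \partial_{W_{c_j}}\bigl(f\,\Phi_{c_j}\,h\bigr)=f\,P_{c_j}\,h
  \qquad\text{for}\quad
  f=Q_t\Phi_{c_k}\cdots\Phi_{c_{j+1}},\quad h=P_{c_{j-1}}\cdots P_{c_1}.
\]
Using this for $j=1,\ldots,k$ turns $\Phi_t=Q_t\Phi_{c_k}\cdots\Phi_{c_1}$ into
$Q_tP_{c_k}\cdots P_{c_1}$. Applying $\partial_{U_t}$ then gives~$P_t$.
\end{proof}

At the root, $\Phi_t$ is the product of all the binomials and $W_t=W$ is an
ordering of~$V$. By Lemma~\ref{lem:product}, Algorithm~\ref{alg:main} returns
$F(M)$.

\section{Complexity analysis}\label{s:complexity}

Algorithm~\ref{alg:main} performs one product for each edge of $T$, one product
for each $e\in E$, and one derivative for each $v\in V$. This makes $\Ot(n)$
\emph{steps}, and by Lemma~\ref{lem:rec} each takes place in an algebra
$\Lambda(B)$ with $|B|\leq\omega$. The first and last lines of the algorithm cost
$\Ot(n)$. It remains to bound the cost of one step.

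\subsection{Permanents}

Suppose that no class is signed, and let $s$ be a new variable. Then $\Lambda(B)$
is the quotient of the ordinary polynomial ring $R[s,\,z_v:v\in B]$ by the ideal
generated by $s$ and the squares~$z_v^2$. A \emph{lift} of $f\in\Lambda(B)$ is any
polynomial with image~$f$.

\begin{defn}
A \emph{table} of $f\in\Lambda(B)$ is the list of values, at the $2^{|B|}$ points
$z\in\{0,s\}^B$, of some lift of $f$ whose total degree in $s$ and $z$ is at
most~$\omega$.
\end{defn}

Each entry of a table is a polynomial in $R[s]$ of degree at most~$\omega$. Any
table of $f$ will serve, and the lift itself is never stored.

\begin{lem}\label{lem:tables}
Let $|B|\leq\omega$, and let tables of $f,g\in\Lambda(B)$ be given.
\begin{enumerate}[ i.]
  \item Multiplying them entry by entry, and deleting the powers $s^j$ with
    $j>\omega$, gives a table of~$fg$.
  \item Let $v\in B$. In the table of $f$, subtract each entry with $z_v=0$ from
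    the corresponding entry with $z_v=s$, and divide by~$s$. This gives a table of
    $\partial_vf\in\Lambda(B\setminus\{v\})$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $p,q$ be the lifts behind the two tables.

(i) The product $pq$ lifts $fg$. A monomial of total degree greater than
$\omega\geq|B|$ is divisible by $s$ or by some $z_v^2$, so we still have a lift
after deleting all such monomials from~$pq$. At each point of $\{0,s\}^B$, a
monomial of total degree $j$ takes the value $0$ or~$s^j$. So this deletion
removes from the values exactly the powers $s^j$ with $j>\omega$.

(ii) Write $p=\sum_jp_jz_v^j$, where $z_v$ does not occur in the $p_j$. Then $p_1$
lifts $\partial_vf$, and hence so does
\[
  \frac{p|_{z_v=s}-p|_{z_v=0}}{s}=p_1+s\,p_2+s^2p_3+\cdots.
\]
This polynomial has total degree at most $\omega$, and it has the stated values.
\end{proof}

\begin{thm}\label{thm:perm}
Let $M$ be a $(d+1)$-dimensional array of side $n$ over a commutative ring. Given
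a tree decomposition of its graph of width $\omega$, the permanent of $M$ can be
computed in $\Ot(n\,2^\omega)$ operations.
\end{thm}
\begin{proof}
Run Algorithm~\ref{alg:main} on tables. The constant $1$ and the binomials
$1+M_ez_e$ are their own lifts, of degree at most $\omega$, and we evaluate them
directly. A table of $P_c$ over $B_c\setminus U_c$ becomes a table over the
parent's bag by ignoring the additional coordinates. By Lemma~\ref{lem:tables},
each of the $\Ot(n)$ steps takes $O(\omega^2\,2^\omega)$ ring operations; the
division by $s$ only shifts coefficients. The final table, over the empty set, is
a single polynomial in $s$ whose constant term is~$P_{\rt}$.
\end{proof}

\begin{exmp}
In Example~\ref{ex:two}, let $p(x_1,x_2)=L_2L_1$ as an ordinary polynomial. The
last two derivatives give $\bigl(p(s,s)-p(s,0)-p(0,s)+p(0,0)\bigr)/s^2$, which is
\[
  (M_{11}+M_{12})(M_{21}+M_{22})-M_{11}M_{21}-M_{12}M_{22}.
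\]
This is Ryser's formula for a $2\times2$ permanent.
\end{exmp}

\subsection{Mixed discriminants and hyperdeterminants}

When there are signs, it is enough to multiply from the definition.

\begin{thm}\label{thm:signed}
Let $M$ be a $(d+1)$-dimensional array of side $n$ over a commutative ring, and
let $F$ be any function of the form~\eqref{eq:F}. Given a tree decomposition of
the graph of $M$ of width $\omega$, the value $F(M)$ can be computed in
$\Ot(n\,3^\omega)$ operations. This includes determinants, mixed discriminants and
hyperdeterminants.
\end{thm}
\begin{proof}
Run Algorithm~\ref{alg:main}, storing each element of $\Lambda(B)$ by its
$2^{|B|}$ coefficients. If $Y,Z\subseteq B$ intersect, then $z_Yz_Z=0$. Otherwise
$z_Yz_Z=(-1)^Nz_{Y\cup Z}$, where $N$ counts the pairs of signed vertices
$(u,v)\in Y\times Z$ with $u>v$. There are $3^{|B|}$ disjoint pairs $(Y,Z)$, and
each sign takes $O(\omega^2)$ comparisons. So a product costs $\Ot(3^\omega)$.

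The derivative $\partial_vz_Y$ is zero if $v\notin Y$. Otherwise it is
$\pm z_{Y\setminus\{v\}}$, with the same sign as in
$z_vz_{Y\setminus\{v\}}=\pm z_Y$. So a derivative costs $\Ot(2^\omega)$, as does
copying an element into a larger bag. There are $\Ot(n)$ steps, and the bound
follows.
\end{proof}

\begin{rem}
In the numbering of the arXiv version of~\cite{CP}, Theorem~\ref{thm:perm} gives
Theorems 12 and~19 there. Theorem~\ref{thm:signed} gives Theorems 13, 16 and~18,
without the term~$n^2$.
\end{rem}

\begin{rem}
Multiplying by $1$ or by a binomial costs only $\Ot(2^\omega)$. Hence the factor
$3^\omega$ is paid only at nodes with several children. If $T$ is a path, rooted
at one end, every function~\eqref{eq:F} is computed in $\Ot(n\,2^\omega)$
operations.
\end{rem}

We do not know whether branching has to cost more.

\begin{ques}
Can mixed discriminants be computed in $\Ot(n\,2^\omega)$ operations from an
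arbitrary tree decomposition of width~$\omega$?
\end{ques}

\end{document}
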